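\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\doa}{doa}

\title{A Short Proof That the Primes Are $2$-Accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quester showed that the union of the first $N-1$ dilates of the primes has degree of accessibility $N$, and hence that the primes are $2$-accessible. His argument needs Szemer\'edi's theorem along the shifted primes. We give a short proof that uses no result on long arithmetic progressions. It needs only two classical facts about primes: the prime number theorem for residue classes and the equidistribution of $p\alpha$ modulo $1$.
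\end{abstract}
\maketitle

\section{Introduction}

By an \textit{$r$-coloring} we mean a map $\chi$ that assigns one of $r$ colors to each element of $\N=\{1,2,\dots\}$. A sequence is \textit{monochromatic} when all its terms receive the same color. This note concerns monochromatic sequences whose gaps are primes, or small multiples of primes.

\begin{definition}
For $D\subseteq\N$, a \textit{$D$-diffsequence} is a finite sequence $x_1<\dots<x_k$ in $\N$ all of whose gaps $x_{i+1}-x_i$ lie in $D$.
\end{definition}

\begin{definition}
The set $D$ is \textit{$r$-accessible} if each $r$-coloring has monochromatic $D$-diffsequences of every length. The supremum of all such $r$ is the \textit{degree of accessibility} $\doa(D)$.
\end{definition}

Write $\PP$ for the set of primes, and $\PP^{(n)}$ for the set of products of at least one and at most $n$ primes, with repetition allowed. Landman and Robertson \cite{LR} observed that $\PP$ is not $3$-accessible and asked whether it is $2$-accessible. Quester \cite{Q} showed that it is, as the case $N=2$ of his main theorem.

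\begin{theorem}[\cite{Q}]\label{thm:D}
For each $N\geq2$, the set
$$D_N=\{tp: 1\leq t<N,\ p\in\PP\}$$
satisfies $\doa(D_N)=N$.
\end{theorem}

From this he deduced a second result.

\begin{theorem}[\cite{Q}]\label{thm:primes}
For each $n\geq1$, $\doa(\PP^{(n)})=2^n$.
\end{theorem}

The proof in \cite{Q}, the only one we know of, builds a long diffsequence inside a large two-dimensional grid. The grid comes from a theorem of Frantzikinakis, Host, and Kra \cite{FHK}, by which dense sets contain arbitrarily long arithmetic progressions with difference $p-1$, and likewise $p+1$. That theorem contains Szemer\'edi's theorem, and its proof also uses the work of Green, Tao, and Ziegler on the Gowers uniformity of the primes.

We prove Theorem~\ref{thm:D} without these tools. In place of the grid we need just one difference of each of two kinds, and a short Fourier argument produces them from the following classical facts. Here $p$ denotes a prime, $\pi(X)$ counts the primes up to $X$, and $e(\alpha)=e^{2\pi i\alpha}$.

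\begin{theorem}\label{thm:classical}
The following hold as $X\to\infty$.
\begin{enumerate}
\item[(a)] \textup{(See \cite[Chapter 22]{D}.)} For fixed coprime $a$ and $q$, the number of primes $p\leq X$ with $p\equiv a\pmod q$ is asymptotic to $\pi(X)/\varphi(q)$.
\item[(b)] \textup{(Vinogradov \cite[Chapter XI]{V}.)} For fixed irrational $\alpha$, we have $\sum_{p\leq X}e(p\alpha)=o(\pi(X))$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:mean}
For irrational $\alpha$ and coprime $a,q$, the mean of $e(p\alpha)$ over the primes $p\leq X$ with $p\equiv a\pmod q$ tends to $0$. Indeed, the sum over these primes is
$$\frac1q\sum_{s=0}^{q-1}e(-sa/q)\sum_{p\leq X}e\bigl(p(\alpha+s/q)\bigr),$$
which is $o(\pi(X))$ by (b), and (a) gives the number of terms.
\end{remark}

A set $A\subseteq\N$ has \textit{positive upper density} if, for some $\delta>0$, there are infinitely many $M$ with $|A\cap[1,M]|\geq\delta M$. The next lemma is a form of S\'ark\"ozy's theorem \cite{S}. We include its standard proof, which goes back to Kamae and Mend\`es France \cite{KM}.

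\begin{lemma}\label{lem:pair}
Let $A\subseteq\N$ have positive upper density, let $\ell\in\N$, and let $\varepsilon\in\{1,-1\}$. Then two elements of $A$ differ by $\ell(p-\varepsilon)$ for some prime $p$.
\end{lemma}

\begin{proof}
Put $A_M=A\cap[1,M]$, and let $M\to\infty$ through values with $|A_M|\geq\delta M$. Along a subsequence, the probability measures
$$d\mu_M=\frac1{|A_M|}\Bigl|\sum_{a\in A_M}e(a\alpha)\Bigr|^2\,d\alpha$$
on $\mathbb R/\Z$ converge weakly to a probability measure $\mu$. On the arc $|\alpha|\leq1/(6M)$ each term of the sum has real part at least $1/2$, so $\mu_M$ gives this arc mass at least $\delta/12$. These arcs shrink to $0$, so $\mu(\{0\})\geq\delta/12$. Taking $q$ to be a large factorial, we can therefore arrange that $R=\{\alpha\in\mathbb Q/\Z:q\alpha\neq0\}$ satisfies $\mu(R)<\mu(\{0\})$.

Let $F_X(\alpha)$ be the mean of $e(\ell(p-\varepsilon)\alpha)$ over the primes $p\leq X$ with $p\equiv\varepsilon\pmod q$. If the lemma fails, then expanding the square gives $\int F_X\,d\mu_M=0$ for all $M$, and so $\int F_X\,d\mu=0$. Now $F_X=1$ wherever $q\alpha=0$, so these points contribute at least $\mu(\{0\})$ to the integral. The set $R$ contributes at most $\mu(R)$ in absolute value. The irrational points contribute $o(1)$ as $X\to\infty$, by Remark~\ref{rem:mean} and dominated convergence. Thus $0\geq\mu(\{0\})-\mu(R)>0$, a contradiction.
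\end{proof}

Here is the plan for Theorem~\ref{thm:D}. If monochromatic diffsequences have bounded length, we give each integer a height, the length of the longest one ending there. Many nearby pairs of equal color then have the same two heights. A difference $\ell(p-1)$ between two such pairs shows that the right end is the higher one, and a difference $\ell(p+1)$ shows that the left end is.

This comparison is the new step, and it is what removes the need for long progressions. The use of nearby pairs together with the two shifts $p\pm1$ is due to Quester \cite{Q}. Heights are the device behind the Gallai--Roy theorem \cite{G,R}, and Guerreiro, Ruzsa, and Silva \cite{GRS} have applied them to diffsequences. Our coloring for the upper bound is a variant of the one in \cite{Q}, with a shorter verification that treats all colors in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
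\textbf{Lower bound.} Suppose that $\chi$ is an $N$-coloring whose monochromatic $D_N$-diffsequences have at most $k$ terms. Let $h(x)\in\{1,\dots,k\}$ be the length of the longest one ending at $x$. Appending a term shows that
\begin{equation}\label{eq:height}
\chi(x)=\chi(y)\ \text{ and }\ y-x\in D_N\quad\Longrightarrow\quad h(x)<h(y).
\end{equation}

Any $kN+1$ consecutive integers include $k+1$ of one color, and the $k$ gaps between these add up to at most $kN$. The gaps cannot all equal $N$, because $N=(N/p)p\in D_N$ for any prime $p\mid N$. So some gap is less than $N$. Hence every interval of $kN+1$ positive integers meets one of the finitely many sets
$$A=\{x:\ \chi(x)=\chi(x+\ell)=c,\ \ h(x)=i,\ \ h(x+\ell)=j\},$$
where $1\leq\ell<N$, $c$ is a color, and $1\leq i,j\leq k$. One of these sets therefore has positive upper density. By Lemma~\ref{lem:pair}, it contains $a,b,a',b'$ with
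$$(b+\ell)-a=\ell p\qquad\text{and}\qquad b'-(a'+\ell)=\ell p'$$
for some primes $p$ and $p'$. Since $\ell p,\ell p'\in D_N$, \eqref{eq:height} gives
$$i=h(a)<h(b+\ell)=j=h(a'+\ell)<h(b')=i,$$
which is absurd. Thus $D_N$ is $N$-accessible.

\medskip
\noindent\textbf{Upper bound.} A divisor $d\geq N$ of $tp$, where $1\leq t<N$, cannot divide $t$, so it is a multiple of $p$. Consequently
\begin{equation}\label{eq:divisor}
\text{if $d\geq N$, then every multiple of $d$ in $D_N$ is less than $Nd$.}
\end{equation}
Let
$$B=\{cN^2+uN+c:0\leq c,u<N\}\subseteq[0,N^3)$$
be the set of three-digit palindromes in base $N$, with leading zeros allowed. Consecutive elements of $B$ differ by $N$ or $N+1$. Put $T=(N^3)!$, so that $T\geq N^3+N^4$. Give $x$ the color $N$ if $x\bmod T\in B$, and the color $x\bmod N\in\{0,\dots,N-1\}$ otherwise. Consider a gap $y-x\in D_N$ between two integers of the same color.
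\begin{itemize}
\item If the color is $c<N$, then $N\mid y-x$, so $y-x<N^2$ by \eqref{eq:divisor}. This color never occurs on the $N^2$ consecutive residues $[cN^2,(c+1)N^2)$ modulo $T$, since those congruent to $c$ modulo $N$ lie in $B$.
\item If the color is $N$, let $b,b'\in B$ be the residues of $x,y$ modulo $T$. Take $d=|b'-b|$ if $b\neq b'$, and $d=N$ otherwise. Then $N\leq d<N^3$, so $d$ divides $T$, and hence $y-x$. By \eqref{eq:divisor}, $y-x<N^4$. This color never occurs on the $N^4$ consecutive residues $[N^3,N^3+N^4)$ modulo $T$.
\end{itemize}
So each color is absent from an interval that recurs with period $T$ and is too long for a gap of that color to cross. Every monochromatic $D_N$-diffsequence therefore has at most $T$ terms, and $D_N$ is not $(N+1)$-accessible.
\end{proof}

For completeness we include Quester's deduction of the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
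A positive integer below $2^n$ has fewer than $n$ prime factors, counted with multiplicity. Hence $D_{2^n}\subseteq\PP^{(n)}$, and Theorem~\ref{thm:D} gives $\doa(\PP^{(n)})\geq2^n$.

For the reverse inequality, give the multiples of $3^{n+1}$ a color of their own, and color all other integers by their residues modulo $2^n$. No element of $\PP^{(n)}$ is divisible by $3^{n+1}$, so a $\PP^{(n)}$-diffsequence in the extra color has one term. The only element divisible by $2^n$ is $2^n$ itself, so a diffsequence in any other color is an arithmetic progression with difference $2^n$. It avoids the multiples of $3^{n+1}$, and so has fewer than $3^{n+1}$ terms.
\end{proof}

The deepest ingredient that remains is Theorem~\ref{thm:classical}(b).

\begin{question}
Can the $2$-accessibility of $\PP$ be proved without any estimate for exponential sums over primes?
\end{question}

\end{document}
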